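\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\cR}{{\cal R}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\no}[1]{:\!#1\!:}

\begin{document}
\title{On Massive Modes in Non-Uniform Gauge Fields and the Proper Time Formalism for String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proper time equation is extended to all modes of an open bosonic string with one end in a non-uniform, possibly non-Abelian, gauge field. The complete coupling, including the field strength term, is a path ordered exponential of covariant derivatives. Its renormalized matrix elements give an explicit formula for generators $L_n$. We prove, to all orders in the field strength and its derivatives, that they obey the Virasoro algebra if and only if the background obeys the $\al'$-corrected Yang-Mills equation. In 26 dimensions this yields gauge invariant equations for each mass level separately, with the same number of degrees of freedom as in the free theory. The lowest orders are worked out, including the first gradient correction to the mass operator at every level.
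\end{abstract}

\section{Introduction}

The massive modes of the open string have high spin, and their covariant equations rely on a tower of gauge invariances. These invariances are easily lost when the string is charged. Covariantizing the derivatives is not enough, and terms involving the field strength have to be added with exactly the right coefficients. The world sheet ought to supply these terms, but in a general gauge field it is an interacting theory.

Sathiapalan \cite{bs} approached this problem through the proper time equation \cite{bspt}. He isolated the minimal part of the electromagnetic coupling, checked through second order that it acts like an exponential of covariant derivatives, and wrote a proper time equation for the free massive modes. He observed that minimal coupling alone violates their gauge invariances. The inclusion of the field strength coupling for non-uniform fields was left open.

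For a constant Abelian field the world sheet theory is solvable \cite{acny}. This led to the spin two equations of Argyres and Nappi \cite{an}, to their extension to the whole first Regge trajectory by Porrati, Rahman and Sagnotti \cite{prs}, and to similar results for the superstring \cite{ben}. As remarked in \cite{prs}, even slowly varying fields are very difficult to treat in this way. Other approaches do allow general fields. Cubic string field theory \cite{w} is gauge invariant, but it couples all the levels, and covariant derivatives appear only after field redefinitions that are found order by order \cite{redef}. The loop variable renormalization group \cite{erg} gives gauge invariant interacting equations, worked out at low levels, in which the levels are again coupled. The Weyl invariance conditions of the first massive level were found in the linear approximation in \cite{bkp}. Much more is known about the equation for the gauge field itself \cite{ym,corn}. We are not aware of a construction of the Virasoro generators of the charged string in a general gauge field.

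In this paper we give such a construction, for all levels and to all orders. The generators are built from covariant derivatives alone and change the level by a definite amount. At each order in the field strength and its derivatives they are differential operators of finite order, so they make sense on a massive shell. Their algebra closes exactly when the background is on shell. In fact one commutator, which expresses the gauge invariance of the massless level, controls all the others. A similar link between gauge invariance and the Yang-Mills equation is familiar for the spin one particle \cite{particle}. All our statements concern formal derivative expansions.

Several of the tools are borrowed. The description of gauge fields by non-commuting variables with a shift symmetry was used for the effective action in \cite{corn}, and Wilson lines of chiral currents were studied in \cite{kondo}. Integrals like ours occur in the mean signature of fractional Brownian motion \cite{urs}. We renormalize by Speer's method \cite{sp}. The Ward identity is proved by an induction of Epstein-Glaser type \cite{eg}, with the anomaly written as in the local renormalization group \cite{local}.

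In section 2 we express the full coupling through covariant derivatives, renormalize it, and treat the tachyon. In section 3 we write the equation for the massive modes and prove the Virasoro algebra. In section 4 we work out the lowest orders, identify the background equation and count degrees of freedom. Section 5 contains the conclusions.

\section{The Full Coupling and the ``Covariant Derivative''}

We work in $d\geq2$ dimensions with $2\al'=1$, so that $\langle X^\mu(t)X^\nu(t')\rangle=-\eta^{\mu\nu}\ln|t-t'|$. The field $A_\mu$ is a Hermitian matrix of any size, and
\begin{equation}
D_\mu=\p_\mu-iA_\mu,\qquad P_\mu=-iD_\mu,\qquad [P_\mu,P_\nu]=iF_{\mu\nu},\qquad J^\mu=i\p X^\mu .
\end{equation}
The boundary interaction on the segment $0<t<z$ transports a wave function $\Phi$ from $X(0)$ to $X(z)$. Translate the path rigidly so that it ends at $x$, and call the transported wave function $\Phi_z(x)$. Adding one step to the path gives $\p_z\Phi_z=-\p X(z)\cdot D\,\Phi_z$. Hence, as a Taylor series, $\Phi_z=W\Phi$ with
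\begin{equation}\label{W}
W=\sum_{k\geq0}(-1)^kP_{\mu_1}\cdots P_{\mu_k}\int_{z>t_1>\cdots>t_k>0}J^{\mu_1}(t_1)\cdots J^{\mu_k}(t_k).
\end{equation}
The minimal coupling of \cite{bs} is the Wilson line along two straight rays, from $X(0)$ to the space-time origin and from there to $X(z)$. On a straight ray (\ref{W}) is an ordinary exponential, the well known covariant Taylor formula. The identification of the exponent with $X\cdot D$ proposed in \cite{bs} therefore holds to all orders. On the actual path, (\ref{W}) contains the field strength coupling as well.

The zero mode is accounted for by integrating over $x$ against a second wave function. What remains is a free field calculation in which the order of the $P_\mu$ must be respected. We therefore treat the $P_\mu$ as free non-commuting letters, and denote by ${\cal A}$ the algebra of formal power series in them. We write
\begin{equation}
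J(t)=\sum_{n}\al_nt^{-n-1},\qquad \al_0=0,\qquad l_n=\tfrac12\sum_m\no{\al_{n-m}\cdot\al_m},
\end{equation}
with $[\al^\mu_m,\al^\nu_n]=m\eta^{\mu\nu}\delta_{m+n,0}$. The oscillator states of level $N$ form the finite dimensional space $\cF_N$.

The integrals in (\ref{W}) diverge. Let $G[j]$ be a polynomial functional of an ordinary smooth function $j^\mu(t)$, let $\phi$ be an oscillator state, and put
\begin{equation}\label{Delta}
\Delta_s=\frac12\int dt\,dt'\,|t-t'|^{s-2}\frac{\delta}{\delta j(t)}\cdot\frac{\delta}{\delta j(t')}
+\sum_{n>0}\int dt\,t^{s-n-1}\al_n\cdot\frac{\delta}{\delta j(t)} .
\end{equation}
By Wick's theorem, $G[J]\phi$ is formally obtained by applying $e^{\Delta_0}$ to $G[j]\phi$ and then setting $j=\sum_{n>0}\al_{-n}t^{n-1}$. We call each application of $\Delta_s$ a line, and give every line its own exponent. That is, we replace $e^{\Delta_0}$ by
\begin{equation}\label{R}
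\cR=\sum_{m\geq0}\frac1{m!}\,{\rm CT}\,\Delta_{s_1}\cdots\Delta_{s_m}.
\end{equation}
The integrals are evaluated for large ${\rm Re}\,s_a$ and continued analytically. CT means the constant term of the Laurent expansion about zero, taken first in $s_m$, then in $s_{m-1}$, and so on. The result $\cR(G\phi)$ is a formal sum of states of all levels. We write $\cR_0G$ for the functional of $j$ obtained by keeping only the first term of (\ref{Delta}).

For ordered integrals with smooth coefficients of compact support this prescription has three properties.

(i) {\em It exists, and is a distribution in the coefficients.} Use as variables the gaps between neighbouring points, counting the origin as a point in the case of $\cR$. Split the domain according to the relative sizes of the gaps, and write the $r$-th largest as $y_1\cdots y_r$. Every distance is then a monomial in the $y$'s times a positive polynomial. The integrand is a smooth function times powers of the $y_r$, whose exponents are integers plus partial sums of the $s_a$. Integration by parts gives the continuation, with poles only where a partial sum is an integer. The same argument applies when the total length $z$ is held fixed.

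(ii) {\em It factorizes.} Let $\star$ be the Wick product with propagator $(t-t')^{-2}$. If $G_1$ and $G_2$ have disjoint supports, then
\begin{equation}\label{fac}
\cR_0(G_1G_2)=\cR_0G_1\star\cR_0G_2,\qquad
\cR(G_1G_2\phi)=\ \no{(\cR_0G_1)[J]}\,\cR(G_2\phi).
\end{equation}
In the second formula the support of $G_1$ must lie to the right of the origin and of the support of $G_2$. To prove this, note that a line joining the two groups is holomorphic in its own exponent, which CT sets to zero. The lines within the two groups depend on disjoint sets of exponents, and CT is multiplicative on such products. The multinomial coefficients then reassemble the sums (\ref{R}). The sum over intermediate levels in the second formula is the expansion of $(t-t')^{-2}$ in $t'/t$, which converges with all its derivatives.

(iii) {\em It respects scaling up to logarithms.} A dilatation by $\rho$ multiplies each term by its canonical power of $\rho$ and by $\rho^{\sum s_a}$. Since the poles have finite order, CT turns the latter into a polynomial in $\ln\rho$. Also, $\cR_0$ is invariant under translations and reflections of $t$.

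Our basic object is
\begin{equation}
U(z)\phi=\cR(W\phi).
\end{equation}
Its block $U_{N'N}$ from $\cF_N$ to $\cF_{N'}$ is a matrix over ${\cal A}$. At each order in $P$ it equals $z^{N'-N}$ times a polynomial in $\ln z$.

As a first example, $U_{00}$ is the two point function of the tachyon. At second order there is one line, which gives $P^2z^s/s(s-1)$. At fourth order there are three diagrams, which multiply
\[
w_1=P^2P^2,\qquad w_2=P^\mu P^2P_\mu,\qquad w_3=P^\mu P^\nu P_\mu P_\nu .
\]
Apart from a factor $z^{s_1+s_2}$, and before symmetrizing in $s_1,s_2$, the first two are
\[
\frac{\Gamma(s_1-1)\Gamma(s_2-1)}{\Gamma(s_1+s_2+1)},\qquad
\frac{1}{s_2(s_2-1)(s_1+s_2)(s_1+s_2-1)} .
\]
The third follows because, for commuting $P$, the symmetrized diagrams add up to $[2s_1(s_1-1)s_2(s_2-1)]^{-1}$. Omitting a $z$-independent fourth order term, we find
\begin{multline}\label{U00}
U_{00}=1-P^2(1+\ln z)+(2w_1+2w_2-3w_3)\ln z\\
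+\left(\tfrac12w_1+\tfrac12P^\mu\cY_\mu\right)(\ln z)^2+O(P^6),
\end{multline}
where
\begin{equation}
\cY_\mu=[P^\nu,[P_\nu,P_\mu]]=D^\nu F_{\nu\mu},\qquad P^\mu\cY_\mu=w_1+w_2-2w_3 .
\end{equation}
Minimal coupling alone gives $\frac14(w_2+w_3)$ for the coefficient of $(\ln z)^2$ \cite{bs}, and this contains a term $\frac38F_{\mu\nu}F^{\mu\nu}$. The field strength coupling removes that term, so that the leading logarithms exponentiate when $\cY_\mu=0$. The proper time equation $\frac{d}{d\ln z}(z^2U_{00})\Phi=0$ at $z=1$ can be written as $(L_0-1)\Phi=0$, with
\begin{equation}\label{tach}
L_0=-\tfrac12U_{00}^{-1}\,z\p_zU_{00}\big|_{z=1}
=-\tfrac12D^2-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12P^\mu\cY_\mu+O(P^6).
\end{equation}
For a constant field the second term is the known shift of the zero point energy \cite{acny,prs}.

\section{Proper Time Equation for Charged Massive Modes}

At higher levels we need all the $L_n$. As in \cite{bs}, we act with the energy momentum tensor on a two point function and evaluate at $\ln z=0$. Define
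\begin{equation}
h=-\tfrac12(z\p_zU_{00})\,U_{00}^{-1}\big|_{z=1},\qquad
\cD_n=z^{n+1}\p_z+(n+1)z^nh,
\end{equation}
\begin{equation}
\xi=\int_0^zj\,dt=\sum_{n>0}\frac{z^n}{n}\al_{-n},\qquad M=e^{P\cdot\xi}.
\end{equation}
Here $\cD_n$ accounts for the motion of the end point $z$, and $M$ divides out the transport along a straight line. The generators are defined on $\cF_N$ by
\begin{equation}\label{L}
L_n=\Big[(MU)_{N-n,N-n}\Big]^{-1}\Big[M\,(l_n-\cD_n)\,U\Big]_{N-n,N}\ \Big|_{z=1},
\end{equation}
and are zero if $n>N$. The first factor plays the role of the inverse Zamolodchikov metric. It exists because $MU=1+O(P)$. At each order only finitely many integrals enter (\ref{L}), and for $N=n=0$ it reduces to (\ref{tach}).

On a massive shell $P$ is not small, so a power series in $P$ is not by itself sufficient. By the Poincar\'e-Birkhoff-Witt theorem, every element of ${\cal A}$ has a unique expansion
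\begin{equation}\label{pbw}
f=\sum_\omega\omega\,f_\omega(P).
\end{equation}
Here $\omega$ runs over a homogeneous basis of the products of iterated commutators, that is, of products of $F$ and its covariant derivatives. The $f_\omega$ are symmetrized power series. We call $f$ {\em local} if every $f_\omega$ is a polynomial. The shift $P\to P+k$ by a commuting vector leaves the $\omega$ unchanged. So $f$ is shift invariant exactly when all the $f_\omega$ are constants, and it is then a function on space-time rather than a differential operator.

Let
\begin{equation}
E_{mn}=[L_m,L_n]-(m-n)L_{m+n}-\tfrac{d}{12}(m^3-m)\delta_{m+n,0}.
\end{equation}

\medskip\noindent{\bf Theorem.} {\em There is a shift invariant series $\beta_\mu=\cY_\mu+O(P^5)$ with the following properties. Let $I$ be the two sided ideal of ${\cal A}$ that it generates, infinite sums being allowed.
\begin{enumerate}
\item[(a)] The matrix elements of the $L_n$ are local. For commuting $P$ the $L_n$ are the free Virasoro generators.
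\item[(b)] All matrix elements of all the $E_{mn}$ lie in $I$.
\item[(c)] The elements $E_\mu$ defined by $E_{0,-1}|0\rangle=E_\mu\al^\mu_{-1}|0\rangle$ already generate $I$. Thus the Virasoro algebra holds in a given background if and only if $\beta_\mu=0$.
\item[(d)] Every smooth solution of the Yang-Mills equation on Minkowski space is the leading term of a formal solution of $\beta_\mu=0$.
\end{enumerate}}

\noindent We prove (a) and (b) in this section. Parts (c) and (d), and the leading term of $\beta_\mu$, follow from the explicit calculation in section 4.

\medskip\noindent{\bf The Ward identity along the line.}
By a {\em coupling} we mean $V(t)=a(t)\cdot j(t)+\tau(t)$, where $a_\mu$ and $\tau$ are ordinary smooth functions of compact support. Set
\begin{equation}
T(V_1,\dots,V_k)=\cR_0\int_{t_1>\cdots>t_k}V_1(t_1)\cdots V_k(t_k).
\end{equation}
For a smooth vector field $v(t)$ define $\delta_vV=-v\,a'\cdot j-(v\tau)'$ and
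\begin{equation}
\cL_v=\int dt\,(vj)'\cdot\frac{\delta}{\delta j}
+\frac12\int dt\,dt'\,K_v(t,t')\frac{\delta}{\delta j(t)}\cdot\frac{\delta}{\delta j(t')},
\end{equation}
where
\begin{equation}\label{K}
K_v=\p_t\p_{t'}\frac{v(t)-v(t')}{t-t'}=\p_t\frac{v(t)}{(t-t')^2}+\p_{t'}\frac{v(t')}{(t-t')^2}.
\end{equation}
The first form shows that $K_v$ is smooth. The second shows that it is the variation of the propagator. Consequently $\cL_v$ obeys the Leibniz rule on $\star$-products of functionals with disjoint supports. For $v=t^{n+1}$ and $G$ supported in $t>0$, the relation $[l_n,J]=(vJ)'$ and Wick's theorem give
\begin{equation}\label{lG}
\big[\,l_n,\no{G[J]}\big]=\ \no{(\cL_vG)[J]}.
\end{equation}

Assign dimension one to $j$, $\tau$ and $d/dt$, zero to $a$, and minus one to $v$. We claim that there are multilinear differential polynomials $B(V_1,\dots,V_k)$, $k\geq2$, with constant coefficients and of dimension one, such that
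\begin{multline}\label{bulk}
\cL_vT(V_1,\dots,V_k)=\sum_iT(V_1,\dots,\delta_vV_i,\dots,V_k)\\
+\sum_{i<i'}T\big(V_1,\dots,v'B(V_i,\dots,V_{i'}),\dots,V_k\big).
\end{multline}
Having dimension one, $B$ is itself a coupling.

We use induction on $k$. The case $k=1$ is an integration by parts. Let $\Omega$ be the left side of (\ref{bulk}) minus all the terms on the right except $\int v'B(V_1,\dots,V_k)$, which is still to be defined.

Suppose that the supports of the $V_i$ have no common point, and insert a partition of unity in each slot. If it is fine enough, every resulting term is of one of two kinds. In the first, two neighbouring couplings lie in the wrong order, and all contributions to $\Omega$ vanish. In the second, the couplings split into two groups, with $V_1,\dots,V_i$ strictly to the right of $V_{i+1},\dots,V_k$. Then the ordered integral is a product, and any $B$ with arguments from both groups is zero. Equation (\ref{fac}), the Leibniz rule and the induction hypothesis give $\Omega=0$.

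Moreover, $\Omega$ depends on $j$ and $v$ only within the smallest interval containing the supports. As a distribution in all its arguments it is therefore supported at coincident points. By translation invariance it is the integral of a differential polynomial with constant coefficients. Integrating by parts, we write $\Omega=\int v\,O$ with $O$ independent of $v$. By (iii) a dilatation changes $\Omega$ at most by logarithms, whereas it multiplies each monomial by a power. So $O$ has dimension two. Finally $\Omega=0$ for $v=1$, again by translation invariance. Hence $O$ is a total derivative, $O=-B'$. This proves (\ref{bulk}), and shows that $B$ is unique.

\medskip\noindent{\bf The $\beta$-function.}
Put $V=-P\cdot j$ in each slot, keeping the $P$'s in the order of the slots. By dimension counting, for any function $f(t)$,
\begin{equation}\label{beta}
\sum B(V,\dots,V)=\beta\cdot j,\qquad \sum B(f,V,\dots,V)=f\,\gamma,
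\end{equation}
where the sums are over the number of arguments and $\beta_\mu,\gamma\in{\cal A}$. This defines $\beta_\mu$ up to a normalization fixed in section 4. We write $\equiv$ for equality modulo $I$.

To prove shift invariance, let $k_\mu(t)$ have compact support and be constant on an open interval containing the supports of $V_1,\dots,V_m$. Summing the ordered integral over the $m+1$ positions of an extra coupling $k\cdot j$ multiplies it by $\int k\cdot j$. A line joining this factor to another current can be integrated by parts, so that it ends on $k'$, which is supported away from the $V_i$. Such a line is holomorphic at $s=0$, and (\ref{K}) can be integrated by parts in the same way. So factorization and the Leibniz rule hold for this product.

Now sum (\ref{bulk}) over the positions of $k\cdot j$. By the Leibniz rule and (\ref{bulk}) for $m$ couplings, the left side equals the sum of those terms on the right in which $k\cdot j$ is not inside a $B$. The other terms must add up to zero for every $v$. Induction on $m$ gives
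\begin{equation}
\sum_{i=0}^mB(V_1,\dots,V_i,k\cdot j,V_{i+1},\dots,V_m)=0 .
\end{equation}
This says that the derivative of $\beta_\mu(P+k)$ with respect to $k$ vanishes.

Since $B$ is unique, it inherits the symmetries of $\cR_0$. Thus $\beta_\mu$ is a Lorentz vector, is odd in $P$, and has real coefficients. Reflection of $t$ shows that it is unchanged when all words are reversed, so in a background it is a Hermitian matrix. The only shift invariant combination of $P^2P_\mu$, $P^\nu P_\mu P_\nu$ and $P_\mu P^2$ is $\cY_\mu$. Hence
\begin{equation}\label{b}
\beta_\mu=b\,\cY_\mu+O(P^5)
\end{equation}
for some number $b$.

\medskip\noindent{\bf The Ward identity at the origin.}
Now let $v=t^{n+1}$, with $n$ any integer. We allow couplings on $t\geq0$ for which $a$ is constant and $\tau$ is zero near $t=0$. This class is preserved by $\delta_v$ and by $B$. Define $T(V_1,\dots,V_k|\phi)$ by applying $\cR$ to the ordered integral over $t_k>0$, multiplied by $\phi$. The coupling $v'B$ can have a pole at the origin. We multiply it by $t^\sigma$ and take the constant term in $\sigma$ last. This factor behaves like one more line ending at the origin, so (i)--(iii) still hold. We claim that
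\begin{multline}\label{end}
l_nT(V_1,\dots,V_k|\phi)=\sum_iT(\dots,\delta_vV_i,\dots|\phi)
+\sum_{i<i'}T\big(\dots,v'B(V_i,\dots,V_{i'}),\dots\big|\phi\big)\\
+\sum_{i=0}^kT\big(V_1,\dots,V_i\big|H_n(V_{i+1},\dots,V_k)\phi\big).
\end{multline}
Here $H_n$ maps $\cF_N$ to $\cF_{N-n}$ and is multilinear in the values $a_i(0)$. With no arguments it is $l_n$.

We again use induction, the case $k=0$ being trivial. Let $\Omega$ be the left side minus all the terms on the right except $H_n(V_1,\dots,V_k)\phi$. Suppose that one of the $V_i$ vanishes near the origin. Use a fine partition of unity that is constant near the origin. Each term either vanishes because of the ordering, or splits into a non-empty outer group and an inner group containing $\phi$. Any $H_n$ with an outer argument is zero. Equations (\ref{fac}), (\ref{lG}), (\ref{bulk}) and the induction hypothesis then give $\Omega=0$.

By multilinearity, $\Omega$ depends only on the $a_i(0)$. We may therefore compute it with $V_i=g(t/\rho)\,a_i(0)\cdot j$, where $g$ is a cutoff function, and the answer is independent of $\rho$. By (iii), for $\phi\in\cF_N$ its component of level $N'$ is $\rho^{N'-N+n}$ times a polynomial in $\ln\rho$. Only $N'=N-n$ can survive. We define $H_n(V_1,\dots,V_k)\phi=\Omega$, and this proves (\ref{end}).

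\medskip\noindent{\bf The algebra.}
In (\ref{end}) take $V_1=f(t)$ with support in $t>0$. Take all the other couplings to be $-g(t)P\cdot j$, with $g=1$ from the origin to beyond the support of $f$. Summed over $k$, $T$ becomes $\int dz\,f(z)U(z)\phi$. Terms supported where $g\neq1$ vanish because of the ordering. The term $\delta_vf$ gives $v\,\p_zU$, and by (\ref{beta}) the $B$'s containing $f$ give $v'\gamma U$. The remaining $B$'s add up to one insertion of $v'\beta\cdot j$, which lies in $I$. Writing $H_n$ for the sum over all numbers of arguments $-P\cdot j$, we obtain
\begin{equation}
\big(l_n-z^{n+1}\p_z-(n+1)z^n\gamma\big)U\equiv U H_n .
\end{equation}
Consider the block from level zero to level zero with $n=1$. Since $l_1$ annihilates $\cF_1$ and $H_1$ annihilates $\cF_0$, it reads $(z\p_z+2\gamma)U_{00}\equiv0$. Hence $\gamma\equiv h$. Multiplying by $M$ and taking the block in (\ref{L}) now gives $H_n\equiv L_n$. Therefore
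\begin{equation}\label{ward}
(l_n-\cD_n)\,U(z)\equiv U(z)\,L_n
\end{equation}
holds between all levels and for all $z$.

The $\cD_n$ commute with the $l_m$, and $[\cD_m,\cD_n]=(n-m)\cD_{m+n}$. So the operators $l_n-\cD_n$ obey the Virasoro algebra with central charge $d$. Applying (\ref{ward}) twice gives $UE_{mn}\equiv0$. No infinite sums arise here, because each $L_n$ maps one level to one level. The diagonal blocks of $U$ are invertible, and so $E_{mn}\equiv0$. This proves (b).

\medskip\noindent{\bf Locality.}
Replace $P$ by $P+k$. This multiplies $W$ by $e^{-k\cdot\xi}$. A line with both ends on this factor contributes the number $k^2z^s/s(s-1)$. By the argument used for (ii), these lines exponentiate to $C=e^{-k^2(1+\ln z)}$. Every other line ending on the factor uses up a current of $W$ or an oscillator of $\phi$. Therefore
\begin{equation}
U(P+k)=C\,e^{-k\cdot\xi}\,\tilde U,\qquad
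\tilde U=\exp\Big(\sum_{n>0}\frac{z^{-n}}{n}\,k\cdot\al_n\Big)+O(P),
\end{equation}
where, on each $\cF_N$, every order in $P$ of $\tilde U$ is a polynomial in $k$.

In $MU$ the factor $e^{-k\cdot\xi}$ cancels, so the diagonal blocks are $C(1+O(P))$. Their inverses are $C^{-1}$ times series in $P$ with coefficients polynomial in $k$. The factor $C$ cancels in $h$ and in (\ref{L}). Thus every order in $P$ of $L_n(P+k)$ is a polynomial in $k$. When a matrix element of $L_n(P+k)$ is expanded as in (\ref{pbw}), the term consisting of $\omega$ alone has coefficient $f_\omega(k)$. So $f_\omega$ is a polynomial.

At $P=0$, $U$ is a constant times the usual vertex operator of momentum $-k$, and $h=k^2/2$. Its standard commutator with the Virasoro generators shows that (\ref{L}) is the free $L_n$ at momentum $k$. This proves (a).

\section{Gauge Invariance of the Massive Modes}

Let us evaluate the first few orders. From (\ref{W}) and (\ref{R}),
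\begin{multline}
U=1+\sum_{m\neq0}\frac{z^{-m}}{m}P\cdot\al_m
+P_\mu P_\nu\sum_{p+q\neq0}\frac{z^{-p-q}}{q(p+q)}\no{\al^\mu_p\al^\nu_q}-\,P^2(1+\ln z)\\
-\sum_{m>0}\Big(\frac{\ln z}{m}[P_\mu,P_\nu]+\frac{P_\mu P_\nu}{m^2}\Big)\al^\mu_{-m}\al^\nu_m+O(P^3),
\end{multline}
where all mode numbers are non-zero. By (\ref{b}), the ideal $I$ starts at third order. So to this order (\ref{ward}) is an equality, and $L_n$ can be read off from its part that lowers the level by $n$.

The terms symmetric in the $P$'s are fixed by (a). For $n\neq0$ the coefficient of $\frac12[P_\mu,P_\nu]\al^\mu_{n-m}\al^\nu_m$ receives $1/m$ from $-z^{n+1}\p_zU$ and $-1/|m|$ from $[l_n,U]$. The logarithm drops out by antisymmetry. For $n=0$ only the derivative of the logarithm contributes to the commutator term. In both cases
\begin{equation}\label{L2}
L_n=l_n+P\cdot\al_n+\tfrac12P^2\delta_{n,0}+iF_{\mu\nu}\sum_{m>0}\frac1m\al^\mu_{-m}\al^\nu_{m+n}+O(P^3).
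\end{equation}
For $n=0$ the last term is the magnetic moment coupling with $g=2$, as in \cite{an,prs}.

\medskip\noindent{\bf The background equation.}
Since $[l_0,L_n]=-nL_n$ exactly, (\ref{L2}) determines $E_\mu$ through third order:
\begin{equation}\label{E}
E_\mu=\tfrac12P^2P_\mu+[P_\mu,P_\nu]P^\nu-\tfrac12P_\mu P^2+O(P^4)=\tfrac12\cY_\mu+O(P^4).
\end{equation}
By (b) this lies in $I$. So $b\neq0$ in (\ref{b}), and we rescale $\beta_\mu$ to make $b=1$. Let $I_r$ consist of the sums of terms $x\beta_\nu y$, with words $x,y$ of total length at least $r$. The $\cY_\mu$ are linearly independent, so (\ref{E}) implies $E_\mu-\frac12\beta_\mu\in I_1$. Solving this for $\beta_\mu$ and iterating expresses $\beta_\mu$ in terms of the $E_\nu$. This proves (c).

It remains to check that $\beta_\mu=0$ is not overdetermined. The Jacobi identity for $L_1,L_0,L_{-1}$, applied to level zero, gives
\begin{equation}
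L_1E_{0,-1}-E_{1,0}L_{-1}+[L_0,E_{-1,1}]=0 .
\end{equation}
On level one, (\ref{L2}) gives $E_{1,0}=\frac12\cY\cdot\al_1+O(P^4)$. On level zero, $L_0=O(P^2)$. Together with (b), this yields the Bianchi identity
\begin{equation}\label{bianchi}
[P^\mu,\beta_\mu]\in I_2 .
\end{equation}

Restore $\lambda=\sqrt{2\al'}$, so that $P=-i\lambda D$, and expand $A=A^{(0)}+\lambda A^{(1)}+\cdots$, where $A^{(0)}$ solves the Yang-Mills equation. Suppose that we have achieved $\beta_\mu=\lambda^{3+r}\rho_\mu+O(\lambda^{4+r})$ with $r\geq1$. Then $\rho_\mu$ is Hermitian, and by (\ref{bianchi}) it is covariantly conserved in the background $A^{(0)}$. To remove it, $A^{(r)}$ must solve the linearized Yang-Mills equation with source $-\rho_\mu$.

This can always be done. The Gauss constraint on an initial surface is solved by integrating along one space direction. In background Lorenz gauge the remaining equation is a linear wave equation, and conservation of the source propagates the gauge condition. This proves (d). A constant Abelian field needs no correction, since every term of $\beta_\mu$ is odd in $P$ and so contains a derivative of $F$.

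\medskip\noindent{\bf Gauge invariant equations.}
Let $d=26$. We write the gauge invariances in BRST form, with
\begin{equation}
Q=\sum_nc_{-n}(L_n-\delta_{n,0})-\tfrac12\sum_{m,n}(m-n)\no{c_{-m}c_{-n}b_{m+n}} .
\end{equation}
The usual calculation gives $Q^2=\frac12\sum c_{-m}c_{-n}E_{mn}$. By the theorem, $Q^2=0$ if and only if $\beta_\mu=0$. Moreover $Q$ preserves the total level, ghosts included. At each level, therefore,
\begin{equation}\label{eom}
Q\Psi=0,\qquad \delta\Psi=Q\Lambda
\end{equation}
is a gauge invariant system for the same finite set of fields as in the free theory. It is manifestly covariant under gauge transformations of $A_\mu$.

To use (\ref{eom}) on a massive shell, we count a commutator of $r$ letters as order $\lambda^r$, but a free factor of $P$ as order one. By (a), $Q$ then has the form $\sum_r\lambda^r\sum_\kappa q_{r\kappa}(x)(\lambda\p)^\kappa$, with a finite sum over multi-indices $\kappa$ for each $r$. So does $Q^2$. The coefficients of such an operator can be read off from its plain expansion in $\lambda$. Hence $Q^2=0$ in this counting too.

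Gauge invariance alone does not guarantee the right number of degrees of freedom \cite{prs}, so let us count them. We use the following standard fact \cite{ko}. There is a light-cone grading in which the free BRST operator is $p^+q$ plus terms of lower degree, where $q$ has degree one, is independent of $p$, and satisfies $q^2=0$. The cohomology of $q$ is represented by the space ${\cal T}$ of states built from the transverse oscillators and $c_0$, and these have degree zero.

At level $N$, split the state space into graded pieces ${\cal T}\oplus{\cal X}\oplus{\cal Z}$, with $q$ a bijection from ${\cal X}$ to ${\cal Z}$. Allow inverse powers of $P^+$, as in any light-cone reduction. At order $\lambda^0$ the block $Q_{\cal ZX}$ is triangular with respect to the grading, and hence invertible. It is then invertible to all orders in $\lambda$. The subcomplex ${\cal X}\oplus Q{\cal X}$ has no cohomology, and the quotient by it is ${\cal T}$ with the differential
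\begin{equation}
Q_{\cal TT}-Q_{\cal TX}\,Q_{\cal ZX}^{-1}\,Q_{\cal ZT}.
\end{equation}
At order $\lambda^0$ the second term lowers the degree, so it vanishes on ${\cal T}$, and the first is $c_0(\frac12p^2+N-1)$. Thus (\ref{eom}), modulo gauge transformations, is equivalent to
\begin{equation}
\big(\tfrac12P^2+N-1+O(\lambda)\big)\varphi=0 .
\end{equation}
The field $\varphi$ is unconstrained, and has one component for each transverse state of level $N$. This is the free count.

\medskip\noindent{\bf Examples.}
At the first massive level the ghost-free part of the field is $\frac12S_{\mu\nu}\al^\mu_{-1}\al^\nu_{-1}+S_\mu\al^\mu_{-2}$. Its gauge variation is $L_{-1}\,\epsilon\cdot\al_{-1}+L_{-2}\,\epsilon$, acting on the vacuum. By (\ref{L2}), up to terms of third order in $P$,
\begin{equation}
\delta S_{\mu\nu}=P_\mu\epsilon_\nu+P_\nu\epsilon_\mu+\eta_{\mu\nu}\epsilon,\qquad
\delta S_\mu=\epsilon_\mu+P_\mu\epsilon+\tfrac i2F_{\mu\nu}\epsilon^\nu .
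\end{equation}
The last term is the first of the corrections that minimal coupling misses.

The gradient of the field first appears at third order. There (\ref{ward}) gives $L_0^{(3)}\equiv-z\p_zU^{(3)}_{NN}$. Only terms with three oscillators preserve the level. For mode numbers with $p+q+r=0$, the logarithmic derivative of the ordered integral is $-1/pr$. Hence
\[
L_0^{(3)}\equiv-P_\mu P_\nu P_\rho\sum_{p+q+r=0}\frac{\no{\al^\mu_p\al^\nu_q\al^\rho_r}}{pr}.
\]
Using $2q-p-r=3q$, one checks that $P_\mu P_\nu P_\rho$ may be replaced here by $\frac13[[P_\mu,P_\nu],P_\rho]$. At every level, in an on-shell background, we therefore have
\begin{multline}\label{grad}
L_0=N-\tfrac12D^2+iF_{\mu\nu}\sum_{m>0}\frac{\al^\mu_{-m}\al^\nu_m}{m}\\
+\tfrac13(D_\rho F_{\mu\nu})\sum_{p+q+r=0}\frac{\no{\al^\mu_p\al^\nu_q\al^\rho_r}}{pr}+O(P^4).
\end{multline}
The gradient term changes the number of oscillators by one. At the first massive level it mixes $S_{\mu\nu}$ with $S_\mu$.

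\section{Conclusions}

Writing the whole gauge coupling as an ordered exponential of covariant derivatives reduces the proper time equation in a general background to free field integrals. The resulting generators (\ref{L}) are local and obey the Virasoro algebra exactly when the corrected Yang-Mills equation holds. This supplies the field strength couplings that were missing in \cite{bs}, for every massive mode and to all orders. It also removes, within the derivative expansion, the restriction to constant Abelian fields in \cite{an,prs}.

Some questions are not settled here. We have not shown that the expansion converges, and we make no claim about causal propagation in a field of finite strength and finite gradient. We have obtained equations of motion but not an action. For constant fields we have compared with the exact results of \cite{an,prs} only at low orders. Finally, we have treated the bosonic string with one charged end. It would be interesting to include a second charged end and world sheet fermions.

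\end{document}
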